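\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{\mathrm{inv}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On growth order groups of o-minimal germs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bagayoko's theorem that the infinitely large germs definable in a levelled o-minimal expansion of the real field form a growth order group with Archimedean centralisers. Two of the three axioms, and the statement on centralisers, come from following a single orbit, and they hold in every o-minimal expansion of the real field. The third comes from an explicit conjugacy, which is checked with the mean value theorem.
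\end{abstract}

\section*{Introduction}

If $f$ grows much faster than $g$, why should $f\circ g$ exceed $g\circ f$? How much regularity does such an inequality require?

Since Hardy's work on orders of infinity \cite{Hardy}, questions of this kind have been asked about classes of functions any two of which are comparable near $+\infty$. An o-minimal expansion $\cR$ of the real ordered field supplies such a class. The germs at $+\infty$ of its definable functions with limit $+\infty$ form a linearly ordered group $\G_\cR$ under composition. We denote its identity by $x$, and the $n$-th iterate of a germ $g$ by $g^{[n]}$.

Bagayoko \cite{Bag} isolated three axioms \textbf{GOG1}--\textbf{GOG3} on centralisers in ordered groups, and called their models \emph{growth order groups}. His main theorem concerns levelled structures, a notion which originates in \cite{Ros,MM}. The structure $\cR$ is \emph{levelled} if each $f>x$ in $\G_\cR$ admits an $l\in\N=\{0,1,\dots\}$ such that
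\begin{equation}\label{eq-level}
 -1\le \log^{[n]}\circ f-\log^{[n-l]}\le 1
\end{equation}
for all large enough $n\in\N$.

\begin{maintheorem}[{Bagayoko \cite[Theorem~2]{Bag}}]\label{th-main}
For every levelled o-minimal expansion $\cR$ of the real ordered field, the group $\G_\cR$ is a growth order group in which each non-trivial element has an Archimedean centraliser.
\end{maintheorem}

The only earlier proof that we know of is in \cite[Section~4]{Bag}. It first establishes Taylor approximations of all orders in certain Hardy fields, by induction on exponential height. These are used to conjugate germs to a form $x+1+\varepsilon$ with $\varepsilon$ positive and infinitesimal, and to study commutation with such germs. The group is then split as a semidirect product, and each axiom is carried over from the factors.

Our proof needs neither the Taylor approximations, nor the sign of $\varepsilon$, nor the transfer through a semidirect product. The main observation is that most of Theorem~\ref{th-main} is independent of levels, and even of derivatives. An inequality $f\circ g\le g\circ f$ propagates a bound on $f$ along an orbit of $g$, and this alone gives:

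\begin{maintheorem}\label{th-orbit}
Let $\G$ be a group, under composition, of germs at $+\infty$ of continuous, strictly increasing real functions tending to $+\infty$. If eventual comparison orders $\G$ linearly, then $\G$ satisfies \textbf{\textup{GOG1}} and \textbf{\textup{GOG2}}, and its non-trivial elements have Archimedean centralisers.
\end{maintheorem}

This applies to $\G_\cR$ for every o-minimal $\cR$. In particular, it covers the transexponential structures of the recent preprint \cite{CKP}, which are not levelled.

Section~\ref{sec-germs} contains the definitions, and Theorem~\ref{th-orbit} is proved in Section~\ref{sec-growth}. In Section~\ref{sec-scaling} we obtain \textbf{GOG3}. The key there is that a germ $g$ with $x<g\le x+x^{r}$ for some $r<1$ is conjugated to $x+1+o(1)$ by the germ
\[ h=\frac{x}{g-xg'}. \]
Apart from calculus, we rely on two results: the monotonicity theorem for o-minimal structures, and H\"older's theorem. Miller's growth dichotomy \cite{Mil}, which is also needed, is reproved in a few lines.

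Several ideas are borrowed. The plan for \textbf{GOG3}, namely conjugating $x+\delta$ close to $x+1$ by an asymptotic primitive of $1/\delta$ and then following Miller's dichotomy, is that of \cite[Sections~4.3--4.6]{Bag}. Approximate solutions of Abel's equation $h\circ g=h+1$ are a classical tool of iteration theory (see \cite[Chapter~8]{dB} and \cite[Section~2.2]{Hil}), and our $h$ is an instance of Rosenlicht's formula for asymptotic primitives \cite{Ros}. Lemma~\ref{lem-increment} is a standard estimate from the theory of self-neglecting functions and de Haan's class $\Gamma$ (see \cite{Omey}). Comparing two maps along an orbit is a familiar technique in one-dimensional dynamics (see \cite{DNR}); what we add is its application to the growth axioms.

\section{Ordered groups of germs}\label{sec-germs}

\subsection{Growth order groups}

All germs and limits are taken at $+\infty$. For germs $f,g$, we write $f<g$ if $f(t)<g(t)$ for all large $t$. An \emph{ordered group of germs} is a group $\G$ as in Theorem~\ref{th-orbit}, linearly ordered by this relation. The ordering is invariant under composition on either side. We write $g^{\inv}$ for the inverse of $g\in\G$ and $\C(g)$ for its centraliser. The \emph{iterates} of $g$ are the germs $g^{[n]}$ for $n\in\Z$.

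A subgroup $A\subseteq\G$ is \emph{Archimedean} if for all $f,h\in A$ with $h\ne x$, some iterate of $h$ is at least $f$. H\"older's theorem \cite[Section~IV.1, Theorem~1]{Fuchs} implies that Archimedean ordered groups are Abelian.

The following notions are those of \cite[Section~2]{Bag}. Write $f\preccurlyeq g$ if $f=x$, or if $g\neq x$ and $f$ lies between two elements of $\C(g)$. Write $f\asymp g$ if $f\preccurlyeq g$ and $g\preccurlyeq f$, and write $f\prec g$ if $f\preccurlyeq g$ but not $f\asymp g$. An element $s>x$ is \emph{scaling} if $\C(s)$ is Abelian and each $f\asymp s$ admits a $u\in\C(s)\setminus\{x\}$ with $u\circ f^{\inv}\prec u$. All these notions are invariant under conjugation in $\G$.

\begin{definition}
The group $\G$ is a \emph{growth order group} if it satisfies the following axioms.
\begin{description}
\item[GOG1] If $f\ge g>x$, then each element of $\C(g)$ is bounded above by an element of $\C(f)$.
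\item[GOG2] If $g>x$ and $f>\C(g)$, then $f\circ g>g\circ f$.
\item[GOG3] For each $f\ne x$, there is a scaling element $s$ with $s\asymp f$.
\end{description}
\end{definition}

\subsection{O-minimal germs}

Throughout, $\cR$ is an o-minimal expansion of the real ordered field, and definability allows parameters. Let $\cR_\infty$ be the set of germs of definable functions $\R\to\R$. The monotonicity theorem \cite[Chapter~3, (1.2) and Chapter~7, (2.5)]{vdD} says that on some half-line $(a,+\infty)$, such a function is $C^1$ and is either constant or strictly monotonic. Hence $\cR_\infty$ is an ordered field closed under derivation, each of its elements has a limit in $[-\infty,+\infty]$, and
\[ \G_\cR=\{f\in\cR_\infty:\lim f=+\infty\} \]
is an ordered group of germs.

Let $f\in\cR_\infty$. Since $f'$ has a limit, l'Hospital's rule gives
\begin{equation}\label{eq-hospital}
 \lim \frac fx=\lim f'.
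\end{equation}
(This form of the rule only requires the denominator to tend to $+\infty$.) If $f>0$, then the same rule allows us to define
\[ \deg f:=\lim\frac{xf'}{f}=\lim\frac{\log f}{\log x}\in[-\infty,+\infty], \]
whether or not $\log$ is definable.

\section{Growth axioms}\label{sec-growth}

\subsection{Comparison along an orbit}

Let $\G$ be an ordered group of germs.

\begin{lemma}\label{lem-orbit}
Let $f,g\in\G$ with $g>x$ and $f\circ g\le g\circ f$. Then $f\le g^{[m]}$ for some $m\in\N$.
\end{lemma}

\begin{proof}
We may assume that $f>x$. Choose representatives and a real number $a$ such that on $[a,+\infty)$, the functions $f$ and $g$ are continuous, increasing, and satisfy
\[ f(t)>t,\qquad g(t)>t,\qquad f(g(t))\le g(f(t)). \]
The sequence $a_n:=g^{[n]}(a)$, $n\in\N$, is increasing. It tends to $+\infty$, since a finite limit would be a fixed point of $g$. So there is a $k\in\N$ with $f(a_0)\le a_k$. If $f(a_n)\le a_{n+k}$, then
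\[ f(a_{n+1})=f(g(a_n))\le g(f(a_n))\le g(a_{n+k})=a_{n+k+1}. \]
Thus $f(a_n)\le a_{n+k}$ for all $n\in\N$. Each $t\ge a$ lies in an interval $[a_n,a_{n+1}]$, and then
\[ f(t)\le f(a_{n+1})\le a_{n+k+1}=g^{[k+1]}(a_n)\le g^{[k+1]}(t).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-orbit}]
Let $g>x$. If $f\ge g$ and $g_0\in\C(g)$, then Lemma~\ref{lem-orbit} gives an $m\in\N$ with $g_0\le g^{[m]}\le f^{[m]}\in\C(f)$. This is \textbf{GOG1}.

If $f>\C(g)$, then $f$ exceeds all iterates of $g$, so Lemma~\ref{lem-orbit} rules out $f\circ g\le g\circ f$. This is \textbf{GOG2}.

Lastly, let $f,h\in\C(g)$ with $h>x$. Applying Lemma~\ref{lem-orbit} twice, we find $m,n\in\N$ with $f\le g^{[m]}$ and $g\le h^{[n]}$, whence $f\le h^{[mn]}$. So $\C(g)=\C(g^{\inv})$ is Archimedean.
\end{proof}

\subsection{Scaling elements}

From now on, we work in $\G_\cR$. By Theorem~\ref{th-orbit}, we have $f\preccurlyeq g$ if and only if $f$ lies between two iterates of $g$. In particular $\preccurlyeq$ is transitive, we have $f\asymp f^{\inv}$, and for $s>x$,
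\begin{equation}\label{eq-small}
 w\prec s\quad\Longleftrightarrow\quad w^{[n]}<s\text{ for all }n\in\Z.
\end{equation}

\begin{lemma}\label{lem-criterion}
Let $s>x$. Suppose that each $f>x$ with $f\asymp s$ has the form $f=w\circ u$ where $w\prec s$ and $u\in\C(s)$. Then $s$ is scaling.
\end{lemma}

\begin{proof}
The group $\C(s)$ is Archimedean, hence Abelian. The inverse of a germ $w\circ u$ as above is $(u^{\inv}\circ w^{\inv}\circ u)\circ u^{\inv}$. It has the same form, because conjugation by $u^{\inv}$ fixes $s$. So every $f\asymp s$ can be written as $w\circ u$ with $w\prec s$ and $u\in\C(s)$. Here $u\ne x$, since $f\not\prec s$. As $u$ and $s$ commute, we have $u\asymp s$, and therefore $u\circ f^{\inv}=w^{\inv}\prec u$.
\end{proof}

\begin{lemma}\label{lem-affine}
The germs $x+1$ and $2x$ are scaling.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem-criterion} and \eqref{eq-small}. If $f\asymp x+1$, then $f-x$ is bounded, so it has a limit $c\in\R$. Thus $f=w\circ(x+c)$ where $w=x+o(1)$ and $x+c\in\C(x+1)$. All iterates of $w$ have the form $x+o(1)$, so $w\prec x+1$.

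If $f\asymp 2x$, then $f/x$ lies between two powers of $2$, so it has a real limit $c>0$. Thus $f=w\circ(cx)$ where $w=x+o(x)$ and $cx\in\C(2x)$. All iterates of $w$ have the form $x+o(x)$, so $w\prec 2x$.
\end{proof}

\section{Existence of scaling elements}\label{sec-scaling}

It remains to find, when $\cR$ is levelled, a scaling element $s\asymp f$ for each $f>x$.

\subsection{Conjugacy}

\begin{lemma}\label{lem-increment}
Let $\delta\in\cR_\infty$ with $\delta>0$ and $\delta=o(x)$. Let $F$ be the germ of a differentiable function, not necessarily definable, with $\lim\delta F'=c\in\R$. Then
\[ \lim\,(F\circ(x+\delta)-F)=c. \]
\end{lemma}

\begin{proof}
For large $t$, the mean value theorem gives a $\xi\in(t,t+\delta(t))$ with
\[ F(t+\delta(t))-F(t)=\frac{\delta(t)}{\delta(\xi)}\cdot\delta(\xi)F'(\xi). \]
It also gives $|\delta(\xi)-\delta(t)|\le\delta(t)\sup_{[t,+\infty)}|\delta'|$. Since $\lim\delta'=0$ by \eqref{eq-hospital}, the first factor tends to $1$ as $t\to+\infty$. The second one tends to $c$.
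\end{proof}

\begin{proposition}\label{prop-conjugacy}
Let $g=x+\delta\in\G_\cR$ with $\delta>0$ and $\deg\delta<1$. Then there is an $h\in\G_\cR$ with
\[ h\circ g\circ h^{\inv}=x+1+o(1). \]
Consequently, there is a scaling element $s\asymp g$.
\end{proposition}

\begin{proof}
The germ $1-x\delta'/\delta$ tends to $1-\deg\delta\in(0,+\infty]$, so we may define elements of $\cR_\infty$ by
\[ y:=\frac{x}{1-x\delta'/\delta}\qquad\text{and}\qquad h:=\frac y\delta=\frac{x}{g-xg'}. \]
The limit of $y/x$ is finite, and by \eqref{eq-hospital} it is also the limit of $y'$. The definition of $y$ reads $y/x-y\delta'/\delta=1$. Therefore
\[ \delta h'=y'-\frac{y\delta'}{\delta}=1+\Bigl(y'-\frac yx\Bigr)\longrightarrow 1. \]
Since $\deg\delta<1$, we have $\delta=o(x)$. It follows that $h'>1/x$, so $h\in\G_\cR$. Lemma~\ref{lem-increment} yields $h\circ g=h+1+o(1)$, and we compose on the right with $h^{\inv}$.

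In particular $h\circ g\circ h^{\inv}\asymp x+1$. So $s:=h^{\inv}\circ(x+1)\circ h$ satisfies $s\asymp g$, and it is scaling by Lemma~\ref{lem-affine}.
\end{proof}

\subsection{The polynomially bounded case}

The next statement is Miller's dichotomy. We derive it from Lemma~\ref{lem-increment}, keeping Miller's idea of obtaining the required functions as limits of definable families.

\begin{lemma}[Miller \cite{Mil}]\label{lem-Miller}
Suppose that $\exp$ is not definable in $\cR$, and let $f\in\G_\cR$. Then $r:=\deg f$ lies in $(0,+\infty)$, the germ $x^r$ lies in $\G_\cR$, and $f=(c+o(1))x^r$ for a real number $c>0$.
\end{lemma}

\begin{proof}
Clearly $r\ge0$. Assume that $r=+\infty$. For each real $a>0$, Lemma~\ref{lem-increment} applies to $\delta=af/f'$ and $F=\log f$, and gives
\[ e^a=\lim_{t\to+\infty}\frac{f\bigl(t+af(t)/f'(t)\bigr)}{f(t)}. \]
This defines $\exp$ on $(0,+\infty)$, hence on $\R$: a contradiction. So no element of $\G_\cR$ has degree $+\infty$. None has degree $0$ either, since its compositional inverse would have degree $+\infty$.

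Now $f'/f=(r+o(1))/x$. Integrating from $t$ to $at$, we obtain $\lim_{t\to+\infty}f(at)/f(t)=a^r$ for all $a>0$, so $x^r\in\G_\cR$. The germs $f/x^r$ and $x^r/f$ have degree $0$, so neither tends to $+\infty$. Thus $f/x^r$ has a real limit $c>0$.
\end{proof}

\begin{proposition}\label{prop-poly}
If $\exp$ is not definable in $\cR$, then $\G_\cR$ satisfies \textbf{\textup{GOG3}}.
\end{proposition}

\begin{proof}
Let $f>x$, and write $f=(c+o(1))x^r$ as in Lemma~\ref{lem-Miller}. Then $f=w\circ x^r$ where $w=(c+o(1))x$ and $x^r\in\C(x^2)$. Each iterate of $w$ is $O(x)$, so $w\prec x^2$. As $f$ is arbitrary, Lemma~\ref{lem-criterion} shows that $x^2$ is scaling.

Since $f>x$, there are three possibilities. If $r>1$, then $f\asymp x^2$. If $r=1$ and $c>1$, then $f\asymp 2x$, which is scaling by Lemma~\ref{lem-affine}. If $r=c=1$, then $f=x+\delta$ where $x/\delta\in\G_\cR$. In that case $1-\deg\delta=\deg(x/\delta)>0$ by Lemma~\ref{lem-Miller}, so Proposition~\ref{prop-conjugacy} applies to $f$.
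\end{proof}

\subsection{The exponential case}

\begin{proposition}\label{prop-exp}
If $\cR$ is levelled and defines $\exp$, then $\G_\cR$ satisfies \textbf{\textup{GOG3}}.
\end{proposition}

\begin{proof}
Let $f>x$, choose $l$ and $n\ge l$ satisfying \eqref{eq-level}, and consider the conjugate $g:=\log^{[n]}\circ f\circ\exp^{[n]}$ of $f$ in $\G_\cR$. Composing \eqref{eq-level} on the right with $\exp^{[n]}$, we get
\begin{equation}\label{eq-sandwich}
 \exp^{[l]}-1\le g\le\exp^{[l]}+1.
\end{equation}
So $g=w\circ\exp^{[l]}$ where $x-1\le w\le x+1$, whence $w\prec\exp$. Conjugation by $\exp^{[n]}$ fixes $\exp$, so we also have $f=w_1\circ\exp^{[l]}$ for some $w_1\prec\exp$. As $f$ is arbitrary, Lemma~\ref{lem-criterion} shows that $\exp$ is scaling.

If $l\ge1$, then \eqref{eq-sandwich} gives $g\le\exp^{[l+1]}$ and $\exp\le g^{[2]}$. So $g\asymp\exp$, and $f\asymp\exp$ by conjugation. If $l=0$, then $0<g-x\le1$, so $\deg(g-x)\le0$. Proposition~\ref{prop-conjugacy} gives a scaling element $s\asymp g$, and then $\exp^{[n]}\circ s\circ\log^{[n]}\asymp f$ is scaling as well.
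\end{proof}

Theorem~\ref{th-orbit} and Propositions~\ref{prop-poly} and~\ref{prop-exp} together prove Theorem~\ref{th-main}.

\begin{remark}
Our arguments evaluate germs at real points. They do not replace the results of \cite[Section~4]{Bag} on Taylor expansions and abstract H-fields with composition, which also apply to formal series.
\end{remark}

Bagayoko asks in \cite[Section~3.4]{Bag} whether $\G_\cR$ is a growth order group for every o-minimal expansion $\cR$ of the real field. Levels were only used in Proposition~\ref{prop-exp}, so his question reduces to the following one, which we leave open.

\begin{question}
Does $\G_\cR$ satisfy \textbf{GOG3} when $\cR$ is not levelled, for instance when $\cR$ is one of the structures of \cite{CKP}?
\end{question}

\end{document}
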